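\documentclass[pra,aps,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}[1]{\noindent{\it #1.}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Loss of vortex chirality in Bose-Einstein condensates in the presence of disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional Bose-Einstein condensate that carries a vortex and is released into a static random potential. Simulations have suggested that the ideal gas keeps its circulation and that any interaction destroys it. We prove that at long times the ideal gas forgets its sense of rotation. On the square lattice, finite or infinite, with uncorrelated Gaussian disorder of any strength, the charges $q$ and $-q$ occur equally often around any contour in almost every realization. The mean circulation therefore vanishes. We obtain the whole limiting distribution of the local wave function, also in the continuum. The main step is to show that any finite set of eigenvalues has an absolutely continuous joint law in infinite volume, with no assumption on the decay or the separation of the eigenfunctions. In a fully localized lattice, a weak interaction $g$ leaves the limiting distribution unchanged up to times of order $1/g$. Interactions can, however, sustain a circulation: for every $g\neq0$ the infinite lattice almost surely supports stationary vortices of arbitrarily small norm.
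\end{abstract}

\maketitle

\section{Introduction}

A static random potential can stop a quantum wave packet from spreading by interference alone \cite{Anderson}. The spectrum then consists of a dense set of eigenvalues with normalizable eigenfunctions. In 2D, scaling theory predicts this for any amount of disorder \cite{Abrahams}. On the lattice it has long been a theorem at strong disorder and at extreme energies \cite{AM,AWbook}, and a recent preprint obtains pure point spectrum at every strength for uniformly distributed site energies \cite{OpenAI}. Experiments with expanding condensates observe localization directly in the density \cite{Billy,Roati}.

Less is known about the phase. Pons and Sanpera \cite{PS} simulated the release of a unit vortex into uncorrelated Gaussian disorder. For the ideal gas they found a disorder-averaged charge $q\simeq1$ after the packet had localized and the disorder had been briefly switched off. They concluded that the vortex withstands disorder, but not interactions, however weak. Lobanov {\it et al.} \cite{Lobanov} had earlier simulated vortex beams in disordered arrays of ring waveguides. They saw repeated charge inversions and a mean charge near zero, which they attributed to the beating of modes. Both studies are numerical. The linear stability of a vortex in an irregular trap, a different question, has recently been treated with random matrices \cite{Beenakker}.

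It is customary to assume that at long times the localized modes acquire independent random phases. Combined with time reversal, such dephasing explains the return of a kicked wave packet to its starting point \cite{Prat}, and we borrow that symmetry argument. For the time average of a density or a current, it is enough that the levels be nondegenerate. A winding number, however, is a discontinuous nonlinear function of the field, and it is sensitive to resonances $\sum_nk_nE_n=0$ of every order. For operators with discrete spectrum, generic absence of resonances and joint eigenvalue densities have been studied through the linear independence of the squared eigenfunctions \cite{Privat,Mason,Furst,Cai}. For the Anderson model there are decorrelation estimates for pairs of levels \cite{Klopp}, and Aizenman and Warzel \cite{AW} bounded the joint distribution of any number of levels in finite volume, provided the eigenfunctions have distinct profiles. They left open whether overlapping eigenfunctions typically have this property. These are precisely the modes that make up a vortex.

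Here we prove that in infinite volume the squared eigenfunctions are almost surely linearly independent, and that the eigenvalues have jointly absolutely continuous laws. To our knowledge neither fact was available for a dense point spectrum. The idea is a count of parameters: a linear relation among the squares would determine the potential in a region from data on its boundary. From this we derive the long-time statistics of the vortex charge. It shows that the resilience reported in \cite{PS} cannot last, and it proves, for the models considered here, the vanishing of the mean charge seen in \cite{Lobanov}.

We begin in Sec.~II with the ideal gas on a lattice. Section~III carries the argument over to the continuum, and in Sec.~IV we add interactions. The results and their limits are collected in Sec.~V.

\section{Lattice case}

In finite-difference form, with $\hbar$ and the hopping amplitude set to one, the Gross-Pitaevskii equation (GPE) reads
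\begin{equation}
i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-A+V,\qquad (A\psi)(x)=\sum_{y\sim x}\psi(y).
\label{GPE}
\end{equation}
The sites belong to $X$, which is either $\Z^2$ or a finite rectangle in it, and $y\sim x$ denotes nearest neighbors. The $V(x)$ are independent and identically distributed with a probability density. We write $\PP$ and $\EE$ for probabilities and averages over the disorder. Until Sec.~IV we take $g=0$.

We speak of {\it complete localization} when $H$ almost surely has pure point spectrum. This holds in every finite rectangle, and on $\Z^2$ when the probability density has a small enough supremum \cite{AM,AWbook}. According to \cite{OpenAI} it also holds for every uniform distribution, but no proof below uses that work. Our main result needs only that $H$ has some eigenvalues. This is true for Gaussian disorder of any variance, since the spectrum is then $\R$ and is pure point at large $|E|$ \cite{AM,AWbook}.

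The initial state $\psi_0$ is any fixed normalized vector, for instance the trap vortex
\begin{equation}
\psi_0(x)\propto(x_1+ix_2)^\ell\, e^{-(x_1^2+x_2^2)/2r_0^2}.
\label{vortex}
\end{equation}
The charge enclosed by a simple oriented loop $C$ of bonds is
\begin{equation}
q(\psi)=\frac1{2\pi}\sum_{(x,y)\in C}{\rm Arg}\big[\bar\psi(x)\psi(y)\big].
\label{charge}
\end{equation}
We call $\psi$ {\it regular} if none of these products lies in $(-\infty,0]$, and we set $q=0$ otherwise. The integer $q$ is bounded, is locally constant at regular fields, and satisfies $q(\bar\psi)=-q(\psi)$.

Let $E_n$ be the eigenvalues of $H$ and $\varphi_n$ real orthonormal eigenfunctions, labelled measurably in $V$ \cite{GK}. With $c_n=\ip{\varphi_n}{\psi_0}$, define the random-phase state and its charge distribution,
\begin{equation}
\Psi=\sum_n|c_n|e^{i\theta_n}\varphi_n,\qquad p_k(V)={\rm Prob}_\theta[\,q(\Psi)=k\,],
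\label{Psi}
\end{equation}
where the angles $\theta_n$ are uniform, and independent of each other and of $V$.

\stm{Theorem 1}{Suppose that $H$ almost surely has at least one eigenvalue.

(a) For almost every $V$, the fraction of times $t\in[0,t_0]$ with $q(\psi(t))=k$ tends to $p_k(V)$ as $t_0\to\infty$, and $p_k(V)=p_{-k}(V)$.

(b) As $t\to\infty$ outside a set of times of density zero,
\begin{equation}
\PP[\,q(\psi(t))=k\,]\to\EE\,p_k,\qquad \EE\,q(\psi(t))\to0.
\label{limits}
\end{equation}
Under complete localization no times need be excluded.

(c) Assume complete localization. Let a lattice reflection $\rho$ preserve $X$, map $C$ onto itself with reversed orientation, and satisfy $\psi_0\circ\rho=\bar\psi_0$. If the disorder is switched off at time $t$ and the gas evolves freely for a fixed time $t_f$, the law of the final charge $q(e^{it_fA}\psi(t))$ converges to a symmetric law as $t\to\infty$. In particular its mean tends to zero.}

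Part (c), with the state (\ref{vortex}) and a centered contour, is the protocol of \cite{PS}. The theorem rests on the following property of the spectrum.

\stm{Theorem 2}{Almost surely all eigenvalues of $H$ are simple. For each $m$ and each set $N\subset\R^m$ of Lebesgue measure zero, almost surely no $m$-tuple of distinct eigenvalues lies in $N$. In particular, the eigenvalues are almost surely linearly independent over $\Q$.}

On the lattice, simplicity and Lemma 2 below are essentially known \cite{Simon,JL}, and we include short proofs for completeness. The exceptional sets that occur are projections of Borel sets, hence measurable for the completed measures, so Fubini's theorem applies to them.

Ordinary perturbation theory is not available for eigenvalues that are dense. We replace the Hellmann-Feynman change of variables of \cite{AW} by its finite-difference form.

\stm{Lemma 1}{Let $H_0$ be self-adjoint on a separable Hilbert space, and let $W,W_1,\dots,W_m$ be bounded and self-adjoint.

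(i) Let $N\subset\R^m$ be a null set. The set of $s\in\R^m$ for which $H_0+\sum_is_iW_i$ has unit eigenvectors $\varphi_1,\dots,\varphi_m$ with $(E_1,\dots,E_m)\in N$ and $\det\ip{\varphi_j}{W_i\varphi_j}\neq0$ is a null set.

(ii) There are at most countably many $s\in\R$ for which $H_0+sW$ has unit eigenvectors $\varphi_1,\varphi_2$ with the same eigenvalue and $\ip{\varphi_1}{W\varphi_1}\neq\ip{\varphi_2}{W\varphi_2}$.}

\pf{Proof} Eigenvectors at two parameter values $s,s'$ obey
\begin{equation}
(E_j-E_j')\ip{\varphi_j'}{\varphi_j}=\sum_i(s_i-s_i')\ip{\varphi_j'}{W_i\varphi_j}.
\label{HF}
\end{equation}
Every $m$-tuple of unit vectors with nonzero determinant has a neighborhood $U$ such that, for any two tuples in $U$, the matrix on the right has an inverse of norm at most some $C_U$. By separability, countably many such $U$ cover all these tuples. Within $U$ we have $|s-s'|\le C_U|E-E'|$. The parameters associated with $U$ are thus the image of a subset of $N$ under a Lipschitz map into $\R^m$, and they form a null set. This proves (i).

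For (ii), cover the pairs by countably many neighborhoods in which the two ratios $\ip{\varphi_j'}{W\varphi_j}/\ip{\varphi_j'}{\varphi_j}$, $j=1,2$, are defined and different. For $s\ne s'$ both would equal $(E-E')/(s-s')$. So each neighborhood contributes at most one $s$. \fin

\stm{Lemma 2}{For each fixed $f\neq0$ in $\ell^2(X)$, almost surely $\ip f\varphi\neq0$ for every eigenfunction $\varphi$ of $H$. In particular, almost surely no eigenfunction vanishes at any site.}

\pf{Proof} Fix a site $x$ and the potential elsewhere, and write $H=H_0+vP_x$, where $v=V(x)$ and $P_x$ projects on $\delta_x$. Suppose that $\Gamma(z)=\ip f{(H_0-z)^{-1}\delta_x}$ is not identically zero for ${\rm Im}\,z>0$. Being the Cauchy transform of a finite measure, it then has a finite nonzero limit $\Gamma(E+i0)$ outside a null set $N$. We add the eigenvalues of $H_0$ to $N$. By Lemma 1(i) with $m=1$, for almost every $v$ each eigenfunction with $\varphi(x)\ne0$ has $E\notin N$. From $(H_0-E)\varphi=-v\varphi(x)\delta_x$ we get $v\neq0$ and, as $\epsilon\downarrow0$,
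\[
-v\varphi(x)(H_0-E-i\epsilon)^{-1}\delta_x=\varphi+i\epsilon(H_0-E-i\epsilon)^{-1}\varphi\to\varphi .
\]
Hence $\ip f\varphi=-v\varphi(x)\Gamma(E+i0)\neq0$.

For $f=\delta_y$ the supposition holds for every $x$, because the measure is real and its moment $\ip{\delta_y}{H_0^d\delta_x}$ is nonzero when $d$ is the lattice distance from $x$ to $y$. Every eigenfunction is nonzero at some $x$, so it is nonzero at $y$. For general $f$, choose $x$ with $f(x)\neq0$ and note that $|z\Gamma(z)|\to|f(x)|$ as $z\to i\infty$. \fin

We come to the parameter count. A nonzero polynomial vanishes only on a null set, so almost surely the numbers $V(x)$ are algebraically independent over $\Q$. The next lemma uses nothing else about the randomness. We collect $m$ real solutions with distinct energies into $\Phi=(\varphi_1,\dots,\varphi_m)$ and put $\sE={\rm diag}(E_1,\dots,E_m)$, so that
\begin{equation}
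\sum_{y\sim x}\Phi(y)=\big(V(x)-\sE\big)\Phi(x).
\label{vec}
\end{equation}
A set of sites or bonds is {\it thin} if it has $O(L)$ elements in $\Lambda_L=[-L,L]^2\cap\Z^2$. Translates and finite unions of thin sets are thin.

\stm{Lemma 3}{Let the $V(x)$, $x\in\Z^2$, be algebraically independent over $\Q$. Let $\Phi$ solve Eq.~(\ref{vec}) on $\Z^2$ with distinct $E_j$, and suppose that no $\varphi_j$ vanishes at any site.

(i) The functions $\varphi_1^2,\dots,\varphi_m^2$ are linearly independent.

(ii) For $m=2$, the bonds $(x,y)$ with $\Phi(x)$ parallel to $\Phi(y)$ form a thin set.}

\pf{Proof} Fix real weights $\alpha_1,\dots,\alpha_m$, perpendicular lattice unit vectors $e,e'$, and $L$. Order $\Lambda_L$ by increasing $x\cdot e$, and within each row by increasing $x\cdot e'$. Let $K$ be the field generated over $\Q$ by the $E_j$, the $\alpha_j$ and the components of $\Phi$ on the frame $\Lambda_{L+1}\setminus\Lambda_{L-1}$. It has $O(L)$ generators. Let $K_x$ be the field generated by $K$ and the $V(y)$ with $y$ preceding $x$. Call $x$ {\it tied} if $V(x)\in K_x$.

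The field generated by $K$ and the potential at the untied sites contains all $V(x)$, $x\in\Lambda_L$. Its transcendence degree is therefore at least $|\Lambda_L|$. It follows that only $O(L)$ sites are tied.

Write Eq.~(\ref{vec}) as
\begin{equation}
\Phi(x+e)=V(x)\Phi(x)-Z(x),\qquad Z(x)=\sE\Phi(x)+\Phi(x-e)+\Phi(x+e')+\Phi(x-e').
\label{rec}
\end{equation}
Each site that enters $Z(x)$ either lies in the frame or equals $y+e$ with $y\in\Lambda_L$ in an earlier row. By induction, $K_x$ contains the components of $\Phi(x)$, of $Z(x)$, and of $\Phi(y+e)$ for all $y$ preceding $x$.

(i) Put $B(u,v)=\sum_j\alpha_ju_jv_j$, and suppose that $B(\Phi,\Phi)=0$ outside a thin set. If this holds at $x$ and at $x+e$, Eq.~(\ref{rec}) gives $B(\Phi(x),\Phi(x+e))=-B(\Phi(x),Z(x))$ and
\[
2V(x)\,B(\Phi(x),Z(x))=B(Z(x),Z(x)).
\]
So either $x$ is tied or $B(\Phi(x),\Phi(x+e))=0$. Since $L$ is arbitrary, the latter holds outside a thin set, for all four choices of $e$. Pairing Eq.~(\ref{vec}) with $\Phi(x)$ now yields $B(\Phi,\sE\Phi)=0$ outside a thin set. The weights $\alpha_jE_j$ thus satisfy the same hypothesis as the $\alpha_j$. Iterating, we find a site at which
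\begin{equation}
\sum_jE_j^p\,\alpha_j\varphi_j(x)^2=0,\qquad p=0,\dots,m-1.
\label{vdm}
\end{equation}
The Vandermonde matrix $(E_j^p)$ is invertible, so all $\alpha_j$ vanish.

(ii) Suppose $\Phi(u)\parallel\Phi(u-e')$ with $u\in\Lambda_{L-1}$, and put $x=u-e$. As $x-e'$ precedes $x$, the components of $\Phi(u-e')$ lie in $K_x$. Equation (\ref{rec}) gives
\[
V(x)\det[\Phi(x),\Phi(u-e')]=\det[Z(x),\Phi(u-e')].
\]
So either $x$ is tied or $\Phi(u-e)\parallel\Phi(u)$. We use this for all choices of $(e,e')$. Outside a thin set of sites $u$, if one neighbor carries a vector parallel to $\Phi(u)$, then so do the two neighbors in the perpendicular directions, and hence also the fourth. Equation (\ref{vec}) would then make $\Phi(u)$ an eigenvector of $\sE$. This is impossible, since $E_1\ne E_2$ and $\varphi_1(u)\varphi_2(u)\neq0$. \fin

\pf{Proof of Theorem 2} A degenerate eigenspace contains real orthonormal $\varphi_1,\varphi_2$. The unit vectors $\varphi_1$, $\varphi_2$ and $(\varphi_1+\varphi_2)/\sqrt2$ cannot all have the same square, for then $\varphi_1^2=\varphi_2^2$ and $\varphi_1\varphi_2=0$. Some $P_x$ therefore distinguishes two of them. By Lemma 1(ii), applied with the potential away from $x$ fixed, this has probability zero.

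Next, the squares of the $\varphi_n$ are almost surely linearly independent. On $\Z^2$ this follows from Lemmas 2 and 3(i). In a rectangle, consider the square matrix $\ip{\delta_x}{H^p\delta_x}=\sum_nE_n^p\varphi_n(x)^2$ with $0\le p<|X|$. Its determinant is a polynomial in $V$ whose part of highest degree is $\det(V(x)^p)$. It is thus almost surely nonzero, and so is its factor $\det(\varphi_n(x)^2)$.

Consequently, for any $m$ distinct eigenvalues there are sites $y_1,\dots,y_m$ with $\det(\varphi_j(y_i)^2)\neq0$. For each of the countably many choices of sites, fix the rest of the potential and apply Lemma 1(i) with $W_i=P_{y_i}$. This proves the statement about $N$. Taking for $N$ the union of all rational hyperplanes gives the last assertion. \fin

We can now justify the random-phase picture for nonlinear observables.

\stm{Proposition}{Let $T$ be a compact linear map from the Hilbert space into a separable Banach space, and let $\psi(t)=e^{-iHt}\psi_0$.

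(a) For almost every $V$, and for all $\psi_0$ and $T$, the law of $T\psi(t)$ with $t$ uniform in $[0,t_0]$ converges weakly to the law of $T\Psi$ at that $V$ as $t_0\to\infty$.

(b) Let $\psi_0$ and $T$ be fixed, or depend measurably on $V$. The law of $T\psi(t)$ over the disorder converges weakly to that of $T\Psi$ over $(V,\theta)$ as $t\to\infty$ outside a set of density zero. Under complete localization no times need be excluded.}

\pf{Proof} Write $\psi(t)=\psi_c(t)+\sum_nc_ne^{-iE_nt}\varphi_n$, with $\psi_c$ in the continuous subspace. A compact map defined on a Hilbert space is a norm limit of maps of finite rank. Wiener's theorem therefore shows that the time average of $\|T\psi_c(t)\|$ vanishes. By dominated convergence, so does that of $\EE\min(1,\|T\psi_c(t)\|)$, which then tends to zero outside a set of density zero. Under complete localization $\psi_c=0$.

The terms with $n>M$ have norm $(\sum_{n>M}|c_n|^2)^{1/2}$, whatever their phases. Testing against bounded Lipschitz functions, we may thus keep only $M$ modes. It remains to treat $f(V,-tE_1,\dots,-tE_M)$, where $f(V,\theta)$ is bounded, and continuous in $\theta$ on the $M$-torus.

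For (a), the $E_n$ are rationally independent, so the time average of $f$ equals its average over $\theta$ by the Kronecker-Weyl theorem. For (b), the Fej\'er means of $f$ converge uniformly in $\theta$ for each $V$. By dominated convergence it suffices to consider a single Fourier term $Y(V)e^{-it\sum_nk_nE_n}$ with $Y$ bounded and $k\neq0$. By Theorem 2 the variable $\sum_nk_nE_n$ has an absolutely continuous law, so the average of this term tends to zero by the Riemann-Lebesgue lemma. Finally, the phases of the $c_n$ are absorbed in the $\theta_n$. \fin

\pf{Proof of Theorem 1} Let $T$ be the restriction of $e^{it_fA}\psi$ to $C$, with $t_f=0$ in parts (a) and (b). The Proposition gives convergence of the law of $q$ once we know that $T\Psi$ is almost surely regular.

Put $f_x=e^{-it_fA}\delta_x$. For a bond $(x,y)$, the imaginary part of the product in Eq.~(\ref{charge}) is $\ip\Psi{J\Psi}$, where
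\[
J=\frac1{2i}\big(|f_x\rangle\langle f_y|-|f_y\rangle\langle f_x|\big).
\]
All $c_n$ are nonzero by Lemma 2. Suppose that $\ip{\varphi_n}{J\varphi_m}\neq0$ for some $n\neq m$. With the other angles fixed, $\ip\Psi{J\Psi}$ is then a trigonometric polynomial in $(\theta_n,\theta_m)$ with a nonzero coefficient of $e^{i(\theta_m-\theta_n)}$. It vanishes only on a null set, as required. Call the bond {\it degenerate} if there is no such pair. We show that this has probability zero.

Under complete localization, a degenerate bond makes the rank-two operator $J$ diagonal in the basis $\varphi_n$. Its range contains $f_x$ and is spanned by two eigenfunctions. A third eigenfunction is then orthogonal to $f_x$, contrary to Lemma 2.

Otherwise $X=\Z^2$ and $t_f=0$. The stationary field $\sum_n\varphi_n(x)^2$ has positive mean, so by the ergodic theorem there are infinitely many eigenfunctions. On a degenerate bond $\varphi_1(x)\varphi_2(y)=\varphi_1(y)\varphi_2(x)$. By Lemma 3(ii), the fraction of degenerate bonds of a given direction in $\Lambda_L$ tends to zero almost surely. By translation invariance, its expectation is the probability that a given bond of that direction is degenerate. This probability is therefore zero.

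Because the $\varphi_n$ are real, the change $\theta_n\to-\theta_n$ maps $\Psi$ to $\bar\Psi$ and preserves its law. Hence $p_k=p_{-k}$, and since $q$ is bounded, (a) and (b) follow.

For (c), the potential $V\circ\rho$ has the same law as $V$. Its eigenfunctions are $\varphi_n\circ\rho$, with overlaps $\ip{\varphi_n}{\psi_0\circ\rho}=\bar c_n$. Only $|c_n|$ enters Eq.~(\ref{Psi}), so $\Psi\circ\rho$ and $\Psi$ have the same law over $(V,\theta)$. The reflection commutes with the free evolution and changes the sign of $q$. \fin

The vortex does not simply disappear. Under complete localization both $\psi_0$ and $\bar\psi_0$ lie in the support of the law of $\Psi$. If $\psi_0$ is regular with charge $\ell\neq0$, then almost surely
\begin{equation}
0<p_\ell(V)=p_{-\ell}(V)\le\tfrac12 ,
\end{equation}
so the circulation reverses infinitely often. Kelvin's theorem, invoked in \cite{PS}, is no obstacle. It concerns contours that move with the fluid and avoid its zeros, whereas $C$ is fixed.

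A winding in the averaged field $\EE\psi(t)$ is not evidence of survival either. Let a quarter turn $\varrho$ preserve $X$ and $C$, with $\psi_0\circ\varrho=i^\ell\psi_0$. Since $V\circ\varrho$ has the law of $V$, we have $\EE\psi(t)\circ\varrho=i^\ell\,\EE\psi(t)$ for all $t$ and all $g$. Summing Eq.~(\ref{charge}) over the four quarters of a counterclockwise $C$ gives $q(\EE\psi(t))\equiv\ell \pmod 4$ whenever this field is regular. That winding is imposed by symmetry alone.

\section{Continuum case}

We now take $H=-\Delta+V$ on $X=\R^2$, or on a bounded domain with Dirichlet conditions. The potential is a centered stationary Gaussian field whose covariance $\mathcal C$ has a strictly positive, rapidly decreasing Fourier transform $\tilde{\mathcal C}$. An example is $\mathcal C(x)=D^2e^{-x^2/2\sigma^2}$, with any strength $D>0$ and any correlation length $\sigma>0$. Almost surely $V$ is smooth and grows at most linearly, so in the plane $H$ is essentially self-adjoint on $C_c^\infty$ by the Faris-Lavine theorem \cite{RS}. Its eigenfunctions are smooth.

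The state $\psi_0$ is fixed and lies almost surely in the domain of $H$, as the state (\ref{vortex}) does in the plane. The contour $C\subset X$ is a smooth closed curve. A continuous field is now regular if it has no zero on $C$, and $q$ is its winding number. As before, $q=0$ for other fields.

\stm{Theorem 3}{Theorem 2 holds for this model. Both parts of the Proposition hold for the restriction of $\psi(t)$ to $C$, in the uniform norm, and the limiting laws are invariant under complex conjugation. If, moreover, $\sum_nc_n\varphi_n$ almost surely has no zero on $C$, then Theorem 1(a) and the first limit in Theorem 1(b) hold.}

In a bounded domain the last hypothesis only says that $\psi_0$ has no zero on $C$. Without it, the charges $k$ and $-k$ still become equally likely when each field is weighted by a detection threshold $\chi(\min_C|\psi|)$, with $\chi$ bounded, continuous and $\chi(0)=0$. Indeed, the weighted indicator of $q=k$ is a continuous function of the field.

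The Taylor coefficients of $V$ take the place of the site energies. A nontrivial real linear combination of derivatives of $V$ at a point has variance proportional to $\int|P(ik)|^2\tilde{\mathcal C}(k)\,dk>0$, with $P$ a nonzero polynomial. Any finite set of these coefficients thus has a joint density. Almost surely, at each point with rational coordinates, they are algebraically independent over $\Q$.

\stm{Lemma 4}{Let $V$ be smooth, with algebraically independent Taylor coefficients at each point of a dense subset of $X$. Then nonzero real solutions of $(-\Delta+V)\varphi_j=E_j\varphi_j$ with distinct $E_j$ have linearly independent squares.}

\pf{Proof} In the notation of Lemma 3, $\Delta\Phi=(V-\sE)\Phi$. Suppose that $B(\Phi,\Phi)=0$ on $X$. Differentiating once and twice, with repeated indices $a,b\in\{1,2\}$ summed, we get
\begin{equation}
B(\Phi,\partial_a\Phi)=0,\qquad B(\partial_a\Phi,\partial_a\Phi)=B(\Phi,\sE\Phi).
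\label{trace}
\end{equation}
It suffices to show that $B(\Phi,\sE\Phi)$ vanishes at each point of the dense set. It then vanishes everywhere, and iteration gives Eq.~(\ref{vdm}) at every $x$, so that all $\alpha_j=0$.

Take such a point as the origin and replace all functions by their formal Taylor series. A subscript in parentheses will denote the homogeneous part of that degree. Let $K$ be the field generated by the $E_j$, the $\alpha_j$, and the coefficients of $\Phi$ at the monomials $x_1^p$ and $x_1^px_2$ of degree at most $L+2$. It has $O(L)$ generators, while $V$ has $(L+1)(L+2)/2$ algebraically independent coefficients of degree at most $L$. For large $L$, one of the latter is transcendental over $K$.

There is then a derivation $\mathcal D$ of the field $\R$, that is, an additive map obeying the Leibniz rule, which vanishes on $K$ but not on this coefficient. To construct it, complete the coefficient to a transcendence basis over $K$, differentiate with respect to it, and extend to algebraic elements \cite{Lang}. We let $\mathcal D$ act on series coefficient by coefficient. It commutes with $\partial_a$ and still obeys the Leibniz rule.

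Put $w=\mathcal DV$ and $\eta=\mathcal D\Phi$. The lowest nonzero part of $w$ has some degree $n\le L$, and $\Delta\eta=(V-\sE)\eta+w\Phi$. The Laplacian maps the homogeneous polynomials of degree $p$ that are divisible by $x_2^2$ bijectively onto all those of degree $p-2$. Hence there is a unique series $h$ divisible by $x_2^2$ with $\Delta h=w$, and it starts with $h_{(n+2)}\neq0$. The series $\zeta=\eta-h\Phi$ satisfies
\[
\Delta\zeta=(V-\sE)\zeta-2\,\partial_bh\,\partial_b\Phi .
\]
By the choice of $K$, its parts of degree at most $L+2$ are divisible by $x_2^2$. The last term above has no part of degree less than $n+1$. Induction on the degree therefore gives $\zeta_{(p)}=0$ for $p\le n+2$, and
\begin{equation}
\Delta\zeta_{(n+3)}=-2\,\partial_bh_{(n+2)}\,\partial_b\Phi(0).
\label{zeta}
\end{equation}

Applying $\mathcal D$ to the second identity in Eq.~(\ref{trace}) gives $B(\partial_a\Phi,\partial_a\eta)=B(\sE\Phi,\eta)$. When we insert $\eta=h\Phi+\zeta$, the terms containing $h$ cancel by Eq.~(\ref{trace}), leaving $B(\partial_a\Phi,\partial_a\zeta)=B(\sE\Phi,\zeta)$. The part of degree $n+2$ reads $B(\partial_a\Phi(0),\partial_a\zeta_{(n+3)})=0$. We take its Laplacian and use Eq.~(\ref{zeta}):
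\[
\gamma_{ab}\,\partial_a\partial_bh_{(n+2)}=0,\qquad\gamma_{ab}=B(\partial_a\Phi(0),\partial_b\Phi(0)).
\]
Let $x_2^r$, with $r\ge2$, be the lowest power of $x_2$ in $h_{(n+2)}$. The coefficient of $x_2^{r-2}$ in this equation forces $\gamma_{22}=0$. The same argument with the axes exchanged gives $\gamma_{11}=0$. By Eq.~(\ref{trace}), $B(\Phi,\sE\Phi)$ vanishes at the origin. \fin

\pf{Proof of Theorem 3} We replace the site projectors by the bounded functions $W_y(x)=\mathcal C(x-y)$, $y\in\Q^2$. For distinct $y_1,\dots,y_m$, Gaussian regression on the $V(y_i)$ gives $V=V^\perp+\sum_is_iW_{y_i}$, where $s$ has a density and is independent of $V^\perp$. Since $\tilde{\mathcal C}>0$, an integrable function orthogonal to all $W_y$ is zero. Eigenfunctions with different squares are thus distinguished by some $W_y$. By Lemma 4, for distinct eigenvalues the vectors $(\int W_y\varphi_j^2)_{j=1}^m$ span $\R^m$, so $m$ of them have nonzero determinant. The proofs of Theorem 2 and of the Proposition now apply unchanged.

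By interior elliptic regularity and Sobolev embedding, $(H^2+1)^{-1/2}$ followed by restriction to $C$ maps $L^2$ boundedly into the H\"older space of exponent $3/4$. It is therefore compact into the continuous functions. We apply the Proposition to this map and to the vector $(H^2+1)^{1/2}\psi_0$. This gives convergence of $\psi(t)|_C$ to $\Psi|_C$, which is $3/4$-H\"older and has a law invariant under conjugation.

It remains to show that $\Psi$ almost surely has no zero on $C$. Put $a_n=|c_n|\varphi_n$. By hypothesis, at each $x\in C$ some $a_n(x)$ is nonzero. At a zero of $\Psi$ at least two must be nonzero, say $a_n(x)$ and $a_m(x)$. Fix this pair and all the other angles, and write $\Psi=a_ne^{i\theta_n}+a_me^{i\theta_m}+R$. The Jacobian of $\Psi(x)$ with respect to $(\theta_n,\theta_m)$ is $a_na_m\sin(\theta_m-\theta_n)$. Discard the null set of angles where the sine vanishes. By the implicit function theorem, the remaining solutions of $\Psi(x)=0$ are covered by countably many pieces on which $(\theta_n,\theta_m)$ is a smooth function of $(a_n(x),a_m(x),R(x))$, and hence a $3/4$-H\"older function of arc length. These angles form a set of Hausdorff dimension at most $4/3$, which has zero area. A union over the pairs $(n,m)$ completes the proof. \fin

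\section{Interacting case}

We return to the lattice and restore $g$ in Eq.~(\ref{GPE}). The norm is conserved, and $\psi\mapsto|\psi|^2\psi$ has Lipschitz constant 3 on the unit ball of $\ell^2$, so solutions exist for all times. We first show that the charge statistics has no jump at $g=0$, even at times of order $1/|g|$, when the nonlinear phase shifts are no longer small.

\stm{Theorem 4}{Under complete localization, the limits in Theorem 1(b) and (c) remain the same for the solution of Eq.~(\ref{GPE}) when $t\to\infty$ and $g\to0$ with $gt$ bounded.}

\pf{Proof} We use the method of averaging. Theorem 2 is what justifies the usual secular approximation \cite{Flach} here. With $\tau=gt$, the vector $a(\tau)=e^{iHt}\psi(t)$ solves
\[
i\,\frac{da}{d\tau}=F_{\tau/g}(a),\qquad F_t(a)=e^{iHt}\big(|e^{-iHt}a|^2e^{-iHt}a\big).
\]
For fixed $a=\sum_na_n\varphi_n$, the vector $F_t(a)$ is a continuous function of the angles $(E_nt)_n$ in the product topology. By rational independence its time average equals its average over independent angles,
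\[
\bar F(a)=\sum_n\nu_n(a)\,a_n\varphi_n,\qquad\nu_n(a)=2\sum_m|a_m|^2I_{nm}-|a_n|^2I_{nn},
\]
where $I_{nm}=\sum_x\varphi_n(x)^2\varphi_m(x)^2\le1$. The averaged equation $i\,db/d\tau=\bar F(b)$ has the solution $b(\tau)=\sum_nc_ne^{-i\nu_n(\psi_0)\tau}\varphi_n$. Gronwall's inequality gives
\[
\sup_{|\tau|\le\tau_0}\|a(\tau)-b(\tau)\|\le e^{3\tau_0}\sup_{|\tau|\le\tau_0}\Big\|\int_0^\tau\big[F_{s/g}(b(s))-\bar F(b(s))\big]ds\Big\| .
\]
The right side tends to zero with $g$. This follows from the definition of $\bar F$ if $b$ is replaced by a step function, and then for $b$ itself from the uniform Lipschitz bound.

Along any sequence with $gt\to\tau$, we thus have $\|\psi(t)-e^{-iHt}b(\tau)\|\to0$ almost surely. The coefficients of $b(\tau)$ have moduli $|c_n|$, so part (b) of the Proposition gives the same limit $\Psi$ as before. Keeping the interaction during the final flight changes the state by at most $|g|t_f$. \fin

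In the ideal gas, simplicity of the spectrum makes every stationary state real up to a constant phase, so that its charge is zero. More generally, part (a) of the Proposition shows that almost surely no solution can stay forever in a closed set of regular fields of charge one on $C$, even if its initial state is adapted to $V$. Any interaction changes this.

\stm{Theorem 5}{Let $X=\Z^2$, with Gaussian disorder of any variance. Almost surely, for every $g\neq0$ and every $\epsilon>0$, Eq.~(\ref{GPE}) has infinitely many exponentially localized solutions $e^{-i\mu t}\psi$ with $\|\psi\|<\epsilon$, each regular with charge one on some loop of eight sites.}

Localized periodic and quasi-periodic solutions of disordered nonlinear lattices were constructed in \cite{AF,BW}, and vortices of clean lattices by continuation from decoupled sites in \cite{PKF}. We continue a vortex from a decoupled ring, which a rare fluctuation of $V$ provides.

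\medskip
\pf{Proof} By rescaling $\psi$ we may take $g=\pm1$. Let $C$ be the ring of eight sites around the origin, labelled counterclockwise by $p\in\Z_8$, and let $A_C$ be the hopping within it. For $a>0$ and $v_0=\sqrt2-ga^2$, the vortex $u^0_p=ae^{i\pi p/4}$ solves $(-A_C+v_0+g|u|^2)u=0$. Linearizing with $u_p=u^0_p(1+\sum_j\xi_je^{i\pi jp/4})$ gives
\[
d_j\xi_j+ga^2(\xi_j+\bar\xi_{-j})=0,\qquad d_j=\sqrt2-2\cos\frac{\pi(1+j)}4 .
\]
For $j\neq0$ the system for $(\xi_j,\bar\xi_{-j})$ has determinant $d_jd_{-j}+ga^2(d_j+d_{-j})$. Since $d_j+d_{-j}=2\sqrt2\,[1-\cos(\pi j/4)]>0$, this is nonzero for all small $a>0$. Fix such an $a$. For $j=0$ we get ${\rm Re}\,\xi_0=0$. The kernel of the linearized operator is thus the real line through $iu^0$. The operator is symmetric for ${\rm Re}\ip\cdot\cdot$, so its range is the orthogonal complement of that line.

Let $H'$ be the restriction of $H$ to $\Z^2\setminus C$, and let $|x|=|x_1|+|x_2|$. We use the extreme-energy bound of Aizenman and Molchanov \cite{AM,AWbook}. For Gaussian site energies there are $s\in(0,1)$ and $\kappa(\mu)$, with $\kappa(\mu)\to0$ as $|\mu|\to\infty$, such that for all $\eta>0$
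\[
\EE\,|\ip{\delta_x}{(H'-\mu-i\eta)^{-1}\delta_y}|^s\le\kappa(\mu)^{1+|x-y|}.
\]
For almost every $\mu$ these matrix elements almost surely have finite limits as $\eta\downarrow0$. Their real parts $G(x,y)$ satisfy $(H'-\mu)G=1$ entrywise, and obey the same bound by Fatou's lemma. For the norm $\|G\|_*=\sum_{x,y}e^{|x|-3|y|}|G(x,y)|$ we obtain
\begin{equation}
\EE\|G\|_*^s\le\sum_{x,y}e^{s|x-y|-2s|y|}\kappa(\mu)^{1+|x-y|}\to0\qquad(|\mu|\to\infty).
\label{Gsmall}
\end{equation}

We seek $u$ on $C$, a field $w$ on the complement with finite norm $\sup_xe^{|x|}|w(x)|$, and $\lambda\in\R$, such that
\begin{align*}
w&=G\big(Au-g|w|^2w\big)&&\text{off }C,\\
(-A_C+V-\mu+g|u|^2+i\lambda)u&=Aw&&\text{on }C,\\
{\rm Im}\ip{u^0}u&=0.
\end{align*}
Here $u$ and $w$ are extended by zero. The system is smooth in the unknowns and in the parameters, which are $G$, with the norm $\|\cdot\|_*$, and the eight values of $V-\mu$ on $C$. At $G=0$ and $V-\mu=v_0$ it has the solution $(u,w,\lambda)=(u^0,0,0)$. Its derivative there is block triangular and invertible, because $\lambda$ supplies the missing direction $iu^0$ and the last equation removes the kernel. By the implicit function theorem there is $\delta>0$, independent of $\mu$, such that whenever
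\begin{equation}
\|G\|_*<\delta,\qquad\max_C|V-\mu-v_0|<\delta,
\label{event}
\end{equation}
the system has a solution for which $\psi=u+w$ is regular with $q=1$ and $\|\psi\|<3a$. This field satisfies $(H-\mu+g|\psi|^2)\psi=-i\lambda u$. Multiplying by $\bar\psi$, summing over the sites and taking the imaginary part gives $\lambda=0$.

By Eq.~(\ref{Gsmall}) we can fix $\mu$ so that the first condition in (\ref{event}) has positive probability. The second involves only the potential on $C$, so it is independent of the first, and it also has positive probability. By ergodicity, infinitely many translates of this event occur almost surely. Letting $a$ run through a sequence tending to zero finishes the proof. \fin

\section{Summary}

We have determined the long-time statistics of a vortex released into a 2D random potential. The eigenvalues have jointly absolutely continuous laws, on the lattice and in the continuum, and the local wave function therefore approaches a superposition of real modes with independent phases. On the lattice with Gaussian disorder of any strength, the ideal gas shows each charge as often as its opposite, and the initial vortex is present at most half of the time. In a fully localized lattice the mean charge also vanishes after a final free expansion, and weak interactions do not alter the statistics up to times of order $1/|g|$. Stationary vortices, which the ideal gas lacks, exist for every $g\ne0$.

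The proofs give no rate of convergence. They do not exclude a mean charge close to one at a particular finite time, as reported in \cite{PS}, but they show that it can only be a transient. We have not treated white noise in the continuum, the stability of the stationary vortices, or the fate of a released vortex as $t\to\infty$ at fixed $g\neq0$.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
\bibitem{AWbook} M. Aizenman and S. Warzel, {\it Random Operators} (American Mathematical Society, Providence, 2015).
\bibitem{OpenAI} OpenAI, {\it Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder}, preprint, github.com/openai/math (2026).
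\bibitem{Billy} J. Billy {\it et al.}, Nature {\bf 453}, 891 (2008).
\bibitem{Roati} G. Roati {\it et al.}, Nature {\bf 453}, 895 (2008).
\bibitem{PS} M. Pons and A. Sanpera, {\it Vortex stability in Bose-Einstein Condensates in the presence of disorder}, arXiv:1511.08588.
\bibitem{Lobanov} V. E. Lobanov, Y. V. Kartashov, V. A. Vysloukh, and L. Torner, {\it Anderson localization of light with topological dislocations}, arXiv:1311.0209.
\bibitem{Beenakker} I. Araya Day and C. W. J. Beenakker, arXiv:2612.36945.
\bibitem{Prat} T. Prat, D. Delande, and N. Cherroret, {\it Quantum boomeranglike effect of wave packets in random media}, arXiv:1704.05241.
\bibitem{Privat} Y. Privat and M. Sigalotti, arXiv:0809.2889.
\bibitem{Mason} P. Mason and M. Sigalotti, arXiv:0911.5650.
\bibitem{Furst} O. F\"urst, E.-M. Hekkelman, and M. Leimbach, arXiv:2610.40859.
\bibitem{Cai} C. Cai, arXiv:2608.02459.
\bibitem{Klopp} F. Klopp, arXiv:1004.1261.
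\bibitem{AW} M. Aizenman and S. Warzel, {\it On the joint distribution of energy levels of random Schr\"odinger operators}, arXiv:0804.4231.
\bibitem{GK} A. Y. Gordon and A. S. Kechris, Appl. Anal. {\bf 71}, 41 (1999).
\bibitem{Simon} B. Simon, Rev. Math. Phys. {\bf 6}, 1183 (1994).
\bibitem{JL} V. Jak\v{s}i\'c and Y. Last, Invent. Math. {\bf 141}, 561 (2000).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics II} (Academic Press, New York, 1975), Sec.~X.5.
\bibitem{Lang} S. Lang, {\it Algebra}, 3rd ed. (Springer, New York, 2002), Chap.~VIII, Sec.~5.
\bibitem{Flach} T. V. Laptyeva, M. V. Ivanchenko, and S. Flach, arXiv:1407.1441.
\bibitem{AF} C. Albanese and J. Fr\"ohlich, Commun. Math. Phys. {\bf 116}, 475 (1988); {\bf 138}, 193 (1991).
\bibitem{BW} J. Bourgain and W.-M. Wang, J. Eur. Math. Soc. {\bf 10}, 1 (2008).
\bibitem{PKF} D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, arXiv:nlin/0411016.
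\end{thebibliography}
\end{document}
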